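\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ints}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Tight Lower Bounds for Shortcut Sets with Few Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortcut set of a directed graph is a set of edges of its transitive closure, added in order to shorten distances. For graphs with $n$ vertices and $m$ edges, Vassilevska Williams, Xu and Xu [SODA 2024] proved that the diameter can remain $\Omega(n^{1/4})$ after $O(n)$ shortcuts and $\Omega(n^{1/5})$ after $O(m)$ shortcuts. When only distances from a set $S$ of sources count, they placed the answer between $\widetilde\Omega(|S|^{1/3})$ and $\tO(|S|^{1/2})$. We strengthen these lower bounds and close the sourcewise gap for all $|S|\le\sqrt n$.
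\begin{itemize}
\item With either budget, some distance can remain $\Omega(n^{1/4})$ even if distances are measured from only $O(\sqrt n\log^2 n)$ sources. This number of sources is optimal up to the logarithmic factors.
\item With either budget, the best achievable sourcewise diameter is $\widetilde\Theta(\sqrt{|S|})$ for $|S|\le\sqrt n$. For $|S|\le n^{2/5}$ it is $\Theta(\sqrt{|S|})$, with no logarithmic loss on either side.
\item With $p\le n$ shortcuts it is $\widetilde\Theta(\frac np\sqrt{|S|})$ for $|S|\le\sqrt p$.
\end{itemize}
The main idea is to let one source feed a whole slab of parallel critical paths. This requires paths that are unique by a wide margin, which we obtain from edge vectors of many different lengths.
\end{abstract}

\section{Introduction}

A search from a vertex of a directed graph takes as many rounds as the largest finite distance from that vertex. To speed it up, one can first add a \emph{shortcut set}: a set $H$ of pairs $(u,v)$ such that $u$ can reach $v$. This notion is due to Thorup~\cite{Tho92}, and it underlies many parallel, distributed and dynamic reachability algorithms. The basic extremal question asks how small the diameter of a graph with $n$ vertices and $m$ edges can be made with $O(n)$ or $O(m)$ shortcuts.

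Random sampling gives diameter $\tO(\sqrt n)$~\cite{UY91}. Kogan and Parter~\cite{KP22} reduced this to $\tO(n^{1/3})$, and Bals et al.~\cite{BBB25} improved the lower-order factors. Polynomial lower bounds began with Hesse~\cite{Hes03} and were raised in~\cite{HP21,LVWX22}. For $O(n)$ shortcuts, Bodwin and Hoppenworth~\cite{BH23} reached $\widetilde\Omega(n^{1/4})$. Vassilevska Williams, Xu and Xu~\cite{VXX24} sharpened this to $\Omega(n^{1/4})$, and proved $\Omega(n^{1/5})$ for $O(m)$ shortcuts. The best published bound for $O(m)$ shortcuts is now $\Omega(n^{2/9})$, by Hoppenworth, Xu and Xu~\cite{HXX25}. For the restricted class of certified shortcut sets of size $\tO(m)$, Haeupler, Roeyskoe and Zhang~\cite{HRZ26} proved $\widetilde\Omega(n^{1/4})$.

In these lower bounds the hard pairs have many different starting points; the $\Omega(n^{1/4})$ bound of~\cite{VXX24} uses $\Theta(n^{3/4})$ of them. If all searches start in a given set $S$, the relevant quantity is the \emph{sourcewise diameter}
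\[
\diam_S(G)=\max\{\dist_G(s,v) : s\in S,\ \dist_G(s,v)<\infty\}.
\]
Its study was initiated in~\cite{VXX24}. There it is shown that $O(n)$ shortcuts always achieve $\tO(\sqrt{|S|})$. It is also shown that $O(n)$ or $O(m)$ shortcuts cannot beat $\widetilde\Omega(|S|^{1/3})$ when $|S|=\widetilde\Theta(n^{3/(d+3)})$ for an integer $d\ge2$. With about $\sqrt n$ sources, for example, the answer was left between $n^{1/6}$ and $n^{1/4}$. We are not aware of later progress on this gap.

\begin{center}
\emph{Question: How many sources does it take to keep some distance above $D$ after linearly many shortcuts?}
\end{center}

\subsection{Our Results}

We show that the answer is about $D^2$, for all $D$ up to $n^{1/4}$. Our first theorem is the top of this range.

\begin{theorem}\label{thm:main}
For every constant $C>0$ and every sufficiently large $n$, there are a directed acyclic graph $G$ with $n$ vertices and at most $n$ edges, and a set $S$ of $O(\sqrt n\log^2 n)$ vertices, such that every shortcut set $H$ with $|H|\le Cn$ satisfies $\diam_S(G\cup H)=\Omega(n^{1/4})$.
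\end{theorem}

Our graphs are padded with isolated vertices so that $m\le n$. This lets one statement cover both the $O(n)$ and the $O(m)$ budget. Theorem~\ref{thm:main} therefore implies the $\Omega(n^{1/4})$ and $\Omega(n^{1/5})$ bounds of~\cite{VXX24} and the $\Omega(n^{2/9})$ bound of~\cite{HXX25}. Its main content, however, is the size of $S$. The same relation between the distance and the number of sources holds for smaller source sets.

\begin{theorem}\label{thm:sources}
For every constant $C>0$ and all integers $n,\sigma$ with $2\le\sigma\le\sqrt n$, there are a directed acyclic graph $G$ with $n$ vertices and at most $n$ edges, and a set $S$ of at most $\sigma$ vertices, such that every shortcut set $H$ with $|H|\le Cn$ satisfies $\diam_S(G\cup H)=\Omega(\sqrt\sigma/\log\sigma)$. If $\sigma\le n^{2/5}$, the bound can be improved to $\Omega(\sqrt\sigma)$.
\end{theorem}

To match this, we remove the logarithmic factors and the randomness from the upper bound of~\cite{VXX24}.

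\begin{theorem}\label{thm:upper}
For every $n$-vertex directed graph $G$, every vertex set $S$ and every integer $D\ge1$, there is a shortcut set $H$ with $|H|\le 2n+n|S|/D^2$ and $\diam_S(G\cup H)=O(D)$.
\end{theorem}

Thus $3n$ shortcuts achieve sourcewise diameter $O(\sqrt{|S|})$. So do $6m$ shortcuts, since isolated vertices can be ignored. In particular, Theorem~\ref{thm:main} would be false with $o(\sqrt n)$ sources.

Let $\cD(n,\sigma,p)$ be the least sourcewise diameter that $p$ shortcuts can guarantee in every $n$-vertex graph with at most $\sigma$ sources.

\begin{cor}
For every constant $C\ge3$, we have $\cD(n,\sigma,Cn)=\Theta(\sqrt\sigma)$ for $2\le\sigma\le n^{2/5}$, and $\cD(n,\sigma,Cn)=\widetilde\Theta(\sqrt\sigma)$ for $2\le\sigma\le\sqrt n$.
\end{cor}

The construction also applies to other budgets. For sublinear budgets it is tight up to logarithmic factors. For superlinear budgets it shows that neither exponent in the upper bound below can be improved in general.

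\begin{theorem}\label{thm:tradeoff}\
\begin{enumerate}
\item If $100\le p\le n$ and $2\le\sigma\le\sqrt p$, then
\[
\Omega\Big(\frac np\cdot\frac{\sqrt\sigma}{\log\sigma}\Big)\le \cD(n,\sigma,p)\le O\Big(\frac np\sqrt\sigma\log n\Big).
\]
\item Fix an integer $d\ge3$. If $3n\le p\le n\sigma$ and $\sigma\le n^{2/(d+2)}$, then
\[
\Omega\Big(\sqrt\sigma\,(n/p)^{\frac12+\frac{3}{2d-2}}\Big)\le \cD(n,\sigma,p)\le O\Big(\sqrt\sigma\,(n/p)^{\frac12}\Big).
\]
\end{enumerate}
\end{theorem}

We do not determine the all-pairs exponent, and for $O(n)$ shortcuts we do not raise it above $1/4$. This is what limits the range of Theorem~\ref{thm:sources}: extending it to $\sigma=n^{1/2+\varepsilon}$ would give an all-pairs lower bound of $\widetilde\Omega(n^{1/4+\varepsilon/2})$. We also leave open whether a logarithmic loss is necessary for $n^{2/5}<\sigma\le\sqrt n$.

\section{Technical Overview}

\subsection{Previous Works}

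The constructions of~\cite{BH23,VXX24} are layered graphs with about $L$ layers, each a box in $\Z^{d+1}$. At step $t$ a path either keeps its position or moves by a prescribed vector $w_t$. A \emph{critical path} is specified by a starting point and a linear function, which we write as
\[
B_\theta(x,y)=y-\langle\theta,x\rangle,\qquad x\in\Z^d,\quad y\in\Z .
\]
We call $\theta$ its \emph{direction}. The path moves at step $t$ exactly when $B_\theta(w_t)<0$. Every other path from the same starting point ends with a larger value of $B_\theta$, so the critical path is the only path between its endpoints. In~\cite{VXX24}, each $w_t$ changes one coordinate $x_i$ and the shared coordinate $y$. Each step then compares $\theta_i$ with a threshold.

Bodwin and Hoppenworth~\cite{BH23} observed that critical paths may overlap, provided that a subpath of length $g$ lies on only $O(L/g)$ of them. One shortcut then saves $O(L)$ edges in total, so the number of shortcuts needed is proportional to the number of critical paths. A refinement in~\cite{VXX24} is that subpaths of constant length are exempt from this requirement. We use all of these ideas.

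The sourcewise bound of~\cite{VXX24} takes $S$ to be a random subset of the first layer. The sample has to retain about $n$ critical paths, and this takes about $L^3$ sources in every dimension.

\subsection{Our Construction}

\paragraph{Sources as slabs.}
Say that $\theta$ has \emph{margin} $\gamma$ if $|B_\theta(w_t)|\ge\gamma$ for all $t$. We add a new source and join it to all starting points in a slab $c-\gamma<B_\theta\le c$. The critical paths of direction $\theta$ from this slab remain unique when they are extended back to the source. Indeed, any deviation increases $B_\theta$ by at least $\gamma$, and a different starting point in the slab compensates by less than $\gamma$.

The number of sources is now the number of directions times the number of slabs per direction. We need about $L$ directions, so that critical paths outnumber vertices. To get $L^2$ sources we can afford $O(L)$ slabs per direction. This means that the margin must be comparable to the \emph{average} length of a step. In~\cite{VXX24} it is smaller by a factor of $L$, and slabs would again give $L^3$ sources.

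\paragraph{Wide margins.}
A step of length $q$ has margin $1$ only for directions at distance about $1/q$ or more from its threshold. So short steps can use few distinct thresholds, and finely spaced thresholds require long steps. On the other hand, fine thresholds are needed only to limit the overlap of long subpaths, so they can be used rarely.

We therefore group the steps into blocks. A block of level $j$ has about $2^j$ thresholds per coordinate and steps of length about $2^j$. It divides the directions into about $2^{dj}$ cells. For the overlap bound it is enough to insert such a block once in every $2^{dj}$ rounds, out of $L$ rounds in all. The steps of level $j$ then have total length about $L\,2^{(2-d)j}$. For $d\ge3$ this is summable, and we get constant margin and constant average step length.

The case $d=2$, which gives $L=\Theta(n^{1/4})$, is borderline. There we shorten the steps by a logarithmic factor, and pay two logarithmic factors in the margin. Rational approximation lets the shorter vectors still realize finely spaced thresholds, in the spirit of Jarn\'ik's convex lattice polygons~\cite{Jar26}.

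\paragraph{Keeping the graph sparse.}
Joining the sources directly to their slabs would take one edge per critical path, and $O(m)$ shortcuts could then handle all of these paths. Instead, a source reaches its slab through $d$ steps that choose the coordinates $x_i$ one at a time. Different sources share most of these edges.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$ and $\ints N=\{0,\dots,N-1\}$. Logarithms are binary, and $\tO$, $\widetilde\Omega$, $\widetilde\Theta$ hide powers of $\log n$. Graphs are directed and unweighted, and a DAG is an acyclic graph. The \emph{size} of a graph is its number of vertices plus its number of edges. A path $\pi$ runs from $s_\pi$ to $t_\pi$.

We use Dirichlet's approximation theorem: for every real $\xi$ and every integer $Q\ge1$, there are integers $q,a$ with $1\le q\le Q$ and $|q\xi-a|<1/Q$.

\section{Base Construction}\label{sec:construction}

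Fix an integer $d\ge2$. Hidden constants in this section depend only on $d$.

\subsection{Thresholds and Directions}

The first lemma supplies the thresholds $a_b/q_b$ for a single level.

\begin{lemma}\label{lem:thresholds}
Let $M,Q$ be positive integers and let $\eta>0$. There are integer pairs $(q_b,a_b)$, $b\in\ints M$, with $Q/2\le q_b\le Q$ and $0\le a_b\le q_b$, and a set $Z\subseteq[0,1)$ of measure at most $2\eta+6M/Q^2$, such that every $\theta\in[0,1)\setminus Z$ has the following properties.
\begin{enumerate}
\item $|a_b-q_b\theta|\ge \eta Q/(2M)$ for all $b$.
\item If $\theta'\in[0,1)$ and $|\theta'-\theta|>3/M$, then some $a_b/q_b$ lies strictly between $\theta$ and $\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $b$, apply Dirichlet's theorem to $\xi=b/M$ to get a pair $(q,a)$. Since $0\le\xi<1$, we have $0\le a\le q$. Let $(q_b,a_b)=\lfloor Q/q\rfloor\cdot(q,a)$, so that $Q/2\le q_b\le Q$.

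Put $\theta\in[0,1)$ in $Z$ if it is within $\eta/M$ of some $a_b/q_b$. Also put it in $Z$ if $q\theta$ is within $3/Q$ of an integer for some integer $1\le q<M/Q$. The measure of $Z$ is at most $2\eta+(M/Q)(6/Q)$, and the first property is immediate.

For the second, suppose that $\theta\notin Z$ and $\theta'>\theta+3/M$; the other case is symmetric. Choose an integer $b$ with $\theta+1/M<b/M\le\theta+2/M$. Then $b\in\ints M$. Let $(q,a)$ be the Dirichlet pair of $b/M$. If $q<M/Q$, then $|q\theta-a|<1/Q+2q/M<3/Q$, contradicting $\theta\notin Z$. Hence $q\ge M/Q$ and $|a/q-b/M|<1/(qQ)\le1/M$. It follows that $\theta<a_b/q_b<\theta+3/M<\theta'$.
\end{proof}

\paragraph{Parameters.}
Let $k\ge100$ and $J\ge1$ be integers, and let $L=2^{dJ}$. For levels $0\le j\le J$, define
\[
\begin{array}{llll}
\lambda_j=\max\{2^{-j/4},\,1/J\}, & \eta_j=1/(16J), & R=64J^2 & \text{ if } d=2,\\[3pt]
\lambda_j=2^{j/2}, & \eta_j=2^{-j/2}/32, & R=64d & \text{ if } d\ge3.
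\end{array}
\]
In both cases,
\begin{equation}\label{eq:params}
\lambda_j\ge2^{-j/4},\qquad \sum_{j=0}^J2\eta_j\le\frac14,\qquad \frac{\eta_j\lambda_j}{2}\ge\frac dR,\qquad \sum_{j=0}^J\lambda_j2^{(2-d)j}\le9 .
\end{equation}
Let $M_j=k2^j$ and $Q_j=\lceil\lambda_jM_j\rceil\le2\lambda_jM_j$. Apply Lemma~\ref{lem:thresholds} with $M_j,Q_j,\eta_j$ to get pairs $(q_{j,b},a_{j,b})$ and a set $Z_j$.

\paragraph{Directions.}
By~\eqref{eq:params}, the union of the sets $Z_j$ has measure at most
\[
\frac14+\sum_{j=0}^J\frac{6}{\lambda_j^2M_j}\le\frac14+\frac6k\sum_{j\ge0}2^{-j/2}\le\frac12 .
\]
Divide $[0,1)$ into $M_J$ equal half-open cells. At least half of the cells contain a point outside this union. Choose one such point from each of these cells, and call the resulting set $\Lambda$. The \emph{directions} are the vectors $\theta\in\Lambda^d$. Writing $K=|\Lambda|$, we have $M_J/2\le K\le M_J$, and hence
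\begin{equation}\label{eq:directions}
2^{-d}k^dL\le K^d\le k^dL .
\end{equation}

\subsection{Construction of \texorpdfstring{$G=(V,E)$}{G=(V,E)} with Sources \texorpdfstring{$S$}{S} and Path Set \texorpdfstring{$P$}{P}}

\paragraph{Steps.}
Let $e_1,\dots,e_{d+1}$ be the standard basis of $\Z^{d+1}$. The \emph{block of level $j$} is the list, in any fixed order, of the $dM_j$ vectors
\[
q_{j,b}\,e_i+a_{j,b}\,e_{d+1},\qquad i\in[d],\quad b\in\ints{M_j}.
\]
For $r\in[L]$, \emph{round $r$} consists of one block of level $j$ for each $j\in\{0,\dots,J\}$ such that $2^{dj}$ divides $r$. In particular, every round contains a block of level $0$. Concatenating the $L$ rounds gives a list of steps $w_1,\dots,w_T$, where
\[
T=\sum_{j=0}^J\frac{L}{2^{dj}}\,dM_j\le2dkL .
\]
The steps have nonnegative coordinates. By~\eqref{eq:params}, each coordinate of their sum is at most
\[
\sum_{j=0}^J\frac{L}{2^{dj}}\,dM_jQ_j\le 2dk^2L\sum_{j=0}^J\lambda_j2^{(2-d)j}\le W,\qquad\text{where } W:=18dk^2L .
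\]
For $z=(x,y)\in\Z^d\times\Z$, let $B_\theta(z)=y-\langle\theta,x\rangle$. On the step $q_{j,b}e_i+a_{j,b}e_{d+1}$ this function equals $a_{j,b}-q_{j,b}\theta_i$. So Lemma~\ref{lem:thresholds} and~\eqref{eq:params} give the margin bound
\begin{equation}\label{eq:margin}
|B_\theta(w_t)|\ge d/R\qquad\text{for all }\theta\in\Lambda^d\text{ and }t\in[T].
\end{equation}

\paragraph{Vertex set.}
The layers are numbered $-d,\dots,T$. For $t\ge0$, layer $t$ consists of the vertices $(t,z)$ with $z\in\ints{2W}^{d+1}$.

A \emph{starting point} is a point $z=(x,y)\in\ints W^{d+1}$. For each $i\in[d]$, layer $-i$ consists of the distinct tuples
\[
u_i(\theta,z)=\Big(\theta_1,\dots,\theta_i;\ x_{i+1},\dots,x_d;\ Ry-\sum_{h=1}^i\lfloor R\theta_hx_h\rfloor\Big),
\]
where $\theta$ ranges over directions and $z$ over starting points. For $i=0$ the formula gives $(x_1,\dots,x_d;Ry)$, which we identify with the vertex $(0,z)$. The source set $S$ is layer $-d$.

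\paragraph{Edge set.}
For $t\in[T]$, the vertex $(t-1,z)$ has an edge to $(t,z)$, and an edge to $(t,z+w_t)$ if that vertex exists. For all directions $\theta$, starting points $z$ and $i\in[d]$, there is an edge from $u_i(\theta,z)$ to $u_{i-1}(\theta,z)$. Repeated edges are kept once. Every edge leaving layer $-i$ thus has the form
\begin{equation}\label{eq:access}
(\theta_1,\dots,\theta_i;\ x_{i+1},\dots,x_d;\ \beta)\ \longrightarrow\ (\theta_1,\dots,\theta_{i-1};\ x_i,\dots,x_d;\ \beta+\lfloor R\theta_ix_i\rfloor)
\end{equation}
for some $x_i\in\ints W$.

\paragraph{Critical paths.}
For each direction $\theta$ and starting point $z$, the set $P$ contains a path $\pi(\theta,z)$. It first visits $u_d(\theta,z),\dots,u_0(\theta,z)$. At step $t\in[T]$ it moves by $w_t$ if $B_\theta(w_t)<0$, and otherwise keeps its position. By the choice of $W$ it stays in the box, so it ends in layer $T$.

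\paragraph{Properties of $G$.}
The last entry of $u_i(\theta,z)$ takes $O(RW)$ values, so layer $-i$ has $O(RK^iW^{d-i+1})$ vertices. With~\eqref{eq:directions}, this gives
\[
|S|=O(RK^dW)=O(Rk^{d+2}L^2).
\]
Each vertex in a negative layer has out-degree at most $W$. Since $K\le W$, these layers contribute $O(RKW^{d+1})$ to the size of $G$. Moreover $RK=O(J^2k2^J)=O(kL)$. The other layers contribute $O(TW^{d+1})$. Hence the size $N$ of $G$ and the number of critical paths satisfy
\[
N=O(kLW^{d+1})=O(k^{2d+3}L^{d+2}),\qquad |P|=K^dW^{d+1}=\Omega(k^{d-1}N).
\]

\begin{lemma}\label{lem:unique}
Each $\pi\in P$ is the only path in $G$ from $s_\pi$ to $t_\pi$.
\end{lemma}

\begin{proof}
Let $\pi=\pi(\theta,z)$, write $s_\pi=(\theta;\beta)$, and let $\pi'$ be any path with the same endpoints. Suppose that $\pi'$ meets layer $0$ at $z'=(x',y')$. By~\eqref{eq:access}, the part of $\pi'$ up to layer $0$ is determined by $s_\pi$ and $x'$, and
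\[
Ry'=\beta+\sum_{h=1}^d\lfloor R\theta_hx'_h\rfloor .
\]
Therefore $\beta-d<RB_\theta(z')\le \beta$. The same holds for $z$, so $B_\theta(z)-B_\theta(z')<d/R$.

Let $I$ and $I'$ be the sets of steps at which $\pi$ and $\pi'$ move. The paths end at the same vertex, so $z+\sum_{t\in I}w_t=z'+\sum_{t\in I'}w_t$. Since $I=\{t:B_\theta(w_t)<0\}$, applying $B_\theta$ and using~\eqref{eq:margin} gives
\[
B_\theta(z)-B_\theta(z')=\sum_{t\in I'}B_\theta(w_t)-\sum_{t\in I}B_\theta(w_t)=\sum_{t\in I\triangle I'}|B_\theta(w_t)|\ge|I\triangle I'|\cdot\frac dR .
\]
Hence $I'=I$. Then $z'=z$, and so $\pi'=\pi$.
\end{proof}

For a vertex $v$ in layer $t\ge0$, let $\tau(v)$ be the number of rounds completed within steps $1,\dots,t$. In the negative layers let $\tau(v)=0$.

\begin{lemma}\label{lem:overlap}
A vertex $v$ with $\tau(v)>0$ lies on at most $k^dL$ critical paths. Two vertices $u,v$ with $g:=\tau(v)-\tau(u)\ge2$ lie together on at most $14^dL/g$ critical paths.
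\end{lemma}

\begin{proof}
A direction determines all moves of a critical path. So a direction and one vertex in a nonnegative layer determine the starting point. Thus at most one critical path of each direction passes through $v$, and the first claim follows from~\eqref{eq:directions}.

For the second claim, note that by Lemma~\ref{lem:unique} all critical paths through $u$ and $v$ agree between these two vertices. This stretch contains the whole of the $g-1$ consecutive rounds $\tau(u)+2,\dots,\tau(v)$. Let $j\ge0$ be the largest integer with $2^{dj}\le g-1$. Then $j\le J$ and $2^{d(j+1)}\ge g$. One of these rounds has an index divisible by $2^{dj}$, so it contains a block of level $j$.

Fix a critical path through $u$ and $v$, with direction $\theta$. If another has direction $\theta'$, then the two paths make the same moves in this block. Hence no threshold $a_{j,b}/q_{j,b}$ lies strictly between $\theta_i$ and $\theta'_i$, for any $i$. By Lemma~\ref{lem:thresholds}, $|\theta'_i-\theta_i|\le3/M_j$. An interval of length $6/M_j$ meets at most $6\cdot2^{J-j}+1\le7\cdot2^{J-j}$ cells, and each cell has at most one point of $\Lambda$. So the number of possible $\theta'$ is at most $7^dL/2^{dj}\le14^dL/g$.
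\end{proof}

The applications use only the following summary.

\begin{prop}\label{prop:construction}
For every $d\ge2$ there is a constant $c\ge1$ with the following property. Let $k\ge100$ and $J\ge1$ be integers and let $L=2^{dJ}$. Put $\rho=J^2$ if $d=2$, and $\rho=1$ otherwise. Then there are a DAG of size $N$, a set $S$ of vertices of in-degree $0$, a path set $P$, and a function $\tau$ from vertices to $\{0,\dots,L\}$ such that:
\begin{enumerate}
\item $N\le ck^{2d+3}L^{d+2}$, $|S|\le c\rho k^{d+2}L^2$, and $|P|\ge k^{d-1}N/c$.
\item Every edge increases $\tau$ by $0$ or $1$, and $\tau=0$ on $S$.
\item Every $\pi\in P$ has $s_\pi\in S$ and $\tau(t_\pi)=L$, and is the only path between its endpoints.
\item A vertex with $\tau>0$ lies on at most $k^dL$ paths of $P$. Two vertices $u,v$ with $g=\tau(v)-\tau(u)\ge2$ lie together on at most $14^dL/g$ paths of $P$.
\end{enumerate}
\end{prop}

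\section{Lower Bounds}

\subsection{From Overlaps to Distances}

The next lemma is the potential argument of~\cite{BH23,VXX24}, written as a double count.

\begin{lemma}\label{lem:count}
Let $G$ be a DAG, let $\tau$ be a real function on its vertices, and let $L,\delta,\kappa>0$. Let $P$ be a set of paths, each of which is the only path between its endpoints and has $\tau(t_\pi)-\tau(s_\pi)=L$. Suppose that every edge of $G$ increases $\tau$ by at most $\delta$. Suppose also that any $u,v$ with $g=\tau(v)-\tau(u)>\delta$ lie together on at most $\kappa L/g$ paths of $P$. If $H$ is a shortcut set with $|H|<|P|/(2\kappa)$, then $\dist_{G\cup H}(s_\pi,t_\pi)>L/(2\delta)$ for some $\pi\in P$.
\end{lemma}

\begin{proof}
Suppose not. For each $\pi\in P$, fix a route from $s_\pi$ to $t_\pi$ in $G\cup H$ with at most $L/(2\delta)$ edges. Every vertex of this route lies on some path from $s_\pi$ to $t_\pi$ in $G$, and hence on $\pi$.

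Call an edge \emph{long} if it increases $\tau$ by more than $\delta$. All long edges belong to $H$. On each route the other edges increase $\tau$ by at most $L/2$ in total, so the long edges increase it by at least $L/2$. A long edge with increase $g$ appears on at most $\kappa L/g$ routes. Summing over all routes gives $|P|L/2\le|H|\kappa L$, a contradiction.
\end{proof}

To enlarge the graph without adding sources, we \emph{glue} copies of it: we take disjoint copies of the graph of Proposition~\ref{prop:construction} and identify the corresponding vertices of $S$. Sources have in-degree $0$, so every path stays within one copy. A vertex with $\tau>0$ belongs to only one copy. Hence items 2--4 of the proposition hold for the glued graph and the union of the path sets.

\begin{lemma}\label{lem:glue}
In the notation of Proposition~\ref{prop:construction}, suppose that
\[
n\ge ck^{2d+3}L^{d+2}\qquad\text{and}\qquad k^{d-1}>4c\cdot14^d\cdot p/n .
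\]
Then there are a DAG $G$ with $n$ vertices and at most $n$ edges, and a set $S$ with $|S|\le c\rho k^{d+2}L^2$, such that $\diam_S(G\cup H)>L/2$ for every shortcut set $H$ with $|H|\le p$.
\end{lemma}

\begin{proof}
We have $n\ge N$. Glue $\lfloor n/N\rfloor\ge n/(2N)$ copies, and add isolated vertices until there are $n$ vertices. The number of critical paths is at least $k^{d-1}n/(2c)>2\cdot14^dp$. Apply Lemma~\ref{lem:count} with $\delta=1$ and $\kappa=14^d$.
\end{proof}

\subsection{Application I: Linear and Superlinear Budgets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=2$ and $p=Cn$. Choose a constant $k\ge100$ with $k>4c\cdot14^2C$. Let $J$ be the largest integer with $ck^7L^4\le n$; it is positive for large $n$. Then $L=\Theta(n^{1/4})$ and $J=O(\log n)$. Lemma~\ref{lem:glue} gives a graph with $O(J^2L^2)=O(\sqrt n\log^2n)$ sources whose sourcewise diameter stays above $L/2$.
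\end{proof}

For fewer sources we choose $L$ according to $\sigma$.

\begin{prop}\label{prop:general}
Fix $d\ge2$, and let $p\ge n$ and $2\le\sigma\le n^{2/(d+2)}$. There are a DAG $G$ with $n$ vertices and at most $n$ edges, and a set $S$ with $|S|\le\sigma$, such that every shortcut set $H$ with $|H|\le p$ satisfies
\[
\diam_S(G\cup H)=
\begin{cases}
\Omega\big(\sqrt\sigma\,(n/p)^{2}/\log\sigma\big) & \text{if } d=2,\\[2pt]
\Omega\big(\sqrt\sigma\,(n/p)^{(d+2)/(2d-2)}\big) & \text{if } d\ge3.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $k\ge100$ be the least integer with $k^{d-1}>4c\cdot14^dp/n$, so that $k=\Theta((p/n)^{1/(d-1)})$. Let $J$ be the largest positive integer with
\begin{equation}\label{eq:chooseJ}
c\rho k^{d+2}L^2\le\sigma .
\end{equation}
If there is none, then $\sigma=O(k^{d+2})$. The claimed bound is then at most a constant, and a graph with one edge suffices. Otherwise, since $(d+2)^2/2\ge2d+3$, we have
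\begin{equation}\label{eq:fits}
ck^{2d+3}L^{d+2}\le\big(ck^{d+2}L^2\big)^{(d+2)/2}\le\sigma^{(d+2)/2}.
\end{equation}
The right side is at most $n$, so Lemma~\ref{lem:glue} applies. By the maximality of $J$, we have $L=\Omega\big(\sqrt{\sigma/(\rho k^{d+2})}\big)$. Together with $J\le\log\sigma$, this gives both bounds.
\end{proof}

For Theorem~\ref{thm:sources} we may assume that $C\ge1$. Its two bounds are the cases $d=2$ and $d=3$ of Proposition~\ref{prop:general} with $p=Cn$. The proposition also gives the lower bound in item~2 of Theorem~\ref{thm:tradeoff}.

\subsection{Application II: Sublinear Budgets}

As in~\cite{KP22,BH23,VXX24}, a smaller budget is handled by stretching a smaller hard instance.

\begin{proof}[Proof of the lower bound in item 1 of Theorem~\ref{thm:tradeoff}]
Take $d=2$ and $k=100$, and let $J$ be the largest positive integer satisfying~\eqref{eq:chooseJ}.

If there is none, then $\sigma=O(1)$, and we use a directed path on $n$ vertices with its first vertex as the source. Cutting before the head of each shortcut leaves at most $p+1$ segments, each of which can be entered only at its first vertex. So the sourcewise diameter is at least $\max\{1,n/(p+1)-1\}=\Omega(n/p)$.

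Otherwise $L=\Omega(\sqrt\sigma/\log\sigma)$, and $N\le\sigma^2\le p$ by~\eqref{eq:fits}. Let $\kappa=4k^2$. Glue the least number of copies that has more than $2\kappa p$ critical paths. Since $|P|\ge N/c$, the result has size at most $c'p$, where $c'=2\kappa c+1$. If $n<c'p$, the claim follows from Theorem~\ref{thm:sources}. So assume that $r:=\lfloor n/(c'p)\rfloor\ge1$.

Replace every edge that increases $\tau$ by a path of $r$ edges, each increasing $\tau$ by $1/r$. The new graph has at most $n$ vertices, and we pad it to $n$. The critical paths remain unique. Consider vertices $u,v$ with $g=\tau(v)-\tau(u)>1/r$. If $g<4$, then $v$ lies on at most $k^2L\le\kappa L/g$ critical paths. If $g\ge4$, move $u$ forward and $v$ backward to the nearest original vertices. Every critical path through $u$ and $v$ contains these two vertices, and their values of $\tau$ differ by at least $g-2\ge g/2\ge2$. So there are at most $2\cdot14^2L/g\le\kappa L/g$ such paths.

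Lemma~\ref{lem:count} with $\delta=1/r$ now shows that the sourcewise diameter stays above $rL/2$.
\end{proof}

\section{Upper Bound}

Following~\cite{KP22} and its sourcewise adaptation in~\cite{VXX24}, we partition the vertices into chains and join each source to its first reachable vertex on some of the chains. Two changes remove the logarithmic factors. We select these chains from a tree instead of sampling them. We also choose the partition greedily, which lets us amortize the cost of travelling inside chains.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume first that $G$ is a DAG. A \emph{chain} is a sequence of distinct vertices in which each vertex can reach the next.

\medskip\noindent\emph{The partition.}
Repeatedly take a longest chain among the remaining vertices, shorten it to $D^2$ vertices if it is longer, and remove it. Reachability always refers to the original graph. Call the resulting chains \emph{parts}. They have the following property.
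\begin{quote}
$(*)$ For every chain $X$ and every $\lambda\ge1$, at most $\lambda$ vertices of $X$ lie in parts whose size is at most $\lambda$ and less than $D^2$.
\end{quote}
To see this, consider the first such part to be chosen. It was not shortened, so it was a longest chain among the remaining vertices. The vertices of $X$ in question form a chain, and all of them remained at that time.

On each part $v_0,\dots,v_{r-1}$, add the shortcut $(v_a,v_{a+2^h})$ for all $h\ge0$ and all multiples $a$ of $2^h$ with $a+2^h<r$. This takes fewer than $2r$ edges per part, and fewer than $2n$ in total. An integer interval is a disjoint union of dyadic intervals, with at most two of each length. So a stretch of $\ell$ consecutive vertices of a part can now be crossed with at most $2\log\ell+2$ edges.

\medskip\noindent\emph{Shortcuts from a source.}
Fix $s\in S$, and consider the parts that contain a vertex reachable from $s$. For such a part $A$, let $e(A)$ be its first reachable vertex. If $s\in A$, then $e(A)=s$. Otherwise choose an in-neighbor $f(A)$ of $e(A)$ in $G$ that is reachable from $s$. It lies in a different part, which we call the \emph{parent} of $A$. Passing to the parent moves $e(A)$ strictly backward in a topological order. So these parts form a tree, rooted at the part of $s$.

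Process this tree from the leaves upward. Let $\omega(A)$ be $|A|$ plus the largest value of $\omega$ on an unmarked child of $A$, or just $|A|$ if there is no unmarked child. Mark $A$ if $\omega(A)\ge D^2$. From each marked part there descends a path of total size at least $D^2$ whose other parts are unmarked. These paths are pairwise disjoint, so at most $n/D^2$ parts are marked. Add the shortcut $(s,e(A))$ for each marked part $A$ other than the root. Over all sources this takes at most $n|S|/D^2$ edges.

\medskip\noindent\emph{Distances.}
Let $v$ be reachable from $s$. Starting at the part of $v$, climb the tree until reaching a marked part or the root, and call this part $A_0$. Let $A_0,A_1,\dots,A_t$ be the tree path back down to the part of $v$; possibly $t=0$. The parts $A_1,\dots,A_t$ are unmarked, so
\begin{equation}\label{eq:light}
|A_1|+\dots+|A_t|<D^2 .
\end{equation}
We go from $s$ to $e(A_0)$ with at most one edge. For each $i<t$ we then cross $A_i$ from $e(A_i)$ to $f(A_{i+1})$, and take the edge to $e(A_{i+1})$. Finally we cross $A_t$ from $e(A_t)$ to $v$.

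Let $\ell_i$ be the number of vertices in the stretch of $A_i$ that we cross. Entering and crossing $A_i$ takes at most $3+2\log\ell_i$ edges. For $A_0$ this is at most $3+4\log D\le4D$. The stretches together form a chain, so $(*)$ applies to them.

Among $A_1,\dots,A_t$, the parts of size at most $D$ have $\sum\ell_i\le D$ by $(*)$. Since $3+2\log\ell\le3\ell$ for positive integers $\ell$, they cost at most $3D$ edges.

For each $h\ge0$, let $I_h$ be the set of $i\in[t]$ with $2^hD<|A_i|\le2^{h+1}D$. By~\eqref{eq:light} we have $|I_h|\le D/2^h$, and by $(*)$ we have $\sum_{i\in I_h}\ell_i\le2^{h+1}D$. Using $\log\ell=2h+\log(\ell/4^h)\le2h+\ell/4^h$, we get
\[
\sum_{i\in I_h}(3+2\log\ell_i)\le(3+4h)\frac{D}{2^h}+2\cdot\frac{2^{h+1}D}{4^h}=\frac{(7+4h)D}{2^h}.
\]
These bounds sum to $22D$ over all $h\ge0$. Hence $\dist_{G\cup H}(s,v)\le29D$.

\medskip\noindent\emph{General graphs.}
Suppose that $G$ has $n'$ strongly connected components. Choose a representative in each, and join it in both directions to the other vertices of its component. This takes $2(n-n')$ shortcuts. Apply the construction above to the DAG of components, with the components that meet $S$ as sources, and place its shortcuts between representatives. Each edge of that DAG can be simulated by at most three edges. The sourcewise diameter is therefore $O(D)$, and the number of shortcuts is at most $2(n-n')+2n'+n'|S|/D^2\le2n+n|S|/D^2$.
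\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tradeoff}]
For item 2, apply Theorem~\ref{thm:upper} with $D=\lceil\sqrt{3n\sigma/p}\,\rceil$. This uses at most $2n+p/3\le p$ shortcuts.

For item 1 we use the standard hitting set reduction~\cite{UY91,KP22}. Let $h=\lfloor p/10\rfloor$ and $r=\lceil3(n/h)\ln n\rceil$. For each pair at distance exactly $r$, fix a shortest path and take the set of its last $r$ vertices. A sample of $h$ independent uniform vertices misses a given set with probability at most $e^{-hr/n}\le n^{-3}$. There are at most $n^2$ sets, so some $X$ with $|X|\le h$ meets all of them.

Let $G'$ be the graph on $X\cup S$ with an edge $(u,v)$ whenever $0<\dist_G(u,v)\le r$. If $r<\dist_G(u,v)<\infty$, then some $u'\in X$ has $\dist_G(u,u')\le r$ and $\dist_G(u',v)<\dist_G(u,v)$. Repeating this step shows that every vertex reachable from $s\in S$ in $G$ is at distance at most $r$ from a vertex reachable from $s$ in $G'$.

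Since $\sigma\le\sqrt p\le p/10$, the graph $G'$ has at most $p/5$ vertices. By Theorem~\ref{thm:upper}, at most $3p/5$ shortcuts reduce its sourcewise diameter to $O(\sqrt\sigma)$. The same shortcuts reduce the sourcewise diameter of $G$ to $O(r\sqrt\sigma)=O(\frac np\sqrt\sigma\log n)$.
\end{proof}

\end{document}
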